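\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}

\title{Splitting maps and the comodule bialgebra\\ of (noncrossing) partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ebrahimi-Fard, Foissy, Kock and Patras proved that the gap-insertion
bialgebra of noncrossing partitions is a comodule bialgebra over the
block-substitution bialgebra, compatibly with the half-unshuffle
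coproducts. We show that this theorem is already contained in the
computation which makes block substitution coassociative. Splitting a
partition along a fixed noncrossing family of sets is a comodule map, and
the gap-insertion coproduct and its two halves are sums of such maps. The
proof uses no nesting order, no cuts and no operad theory. It works over any
commutative ring, and equally for ordinary set partitions.
\end{abstract}

\tableofcontents

\section{Introduction}

Moments and cumulants determine each other by M\"obius inversion. For
classical cumulants this is Rota's calculus~\cite{Rota} in the lattice of set
partitions (see~\cite{Speed}). For free cumulants, Speicher~\cite{Speicher}
showed that the right lattice is that of Kreweras' noncrossing
partitions~\cite{Kre}. A second account of free cumulants, due to
Ebrahimi-Fard and Patras~\cite{EFP15,EFP16}, rests instead on fixpoint
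equations for half-shuffle products.

The two accounts were joined by Ebrahimi-Fard, Foissy, Kock and
Patras~\cite{EFKP}, by means of two bialgebras generated by noncrossing
partitions. The coproduct $\Delta_0$ of the first, $\bN_0$, undoes insertion
into gaps. On a Hopf quotient it breaks into two halves $\Delta_\prec$ and
$\Delta_\succ$, dual to the half-shuffles. The coproduct of the second,
$\bB$, undoes substitution into blocks, and governs M\"obius inversion. Their
main result \cite[Theorems 5.1.1 and 5.1.2]{EFKP} is that $\bB$ coacts on
$\bN_0$ so that all the structure maps, the two halves included, are comodule
maps.

\medskip

The purpose of this note is to give a simpler proof. For a list $F$ of
disjoint sets covering $\{1,\dots,n\}$, let $\sigma_F$ be the linear map which
restricts a partition to each of these sets, and returns zero if that would
break a block. The key statement is Lemma~\ref{key}:
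\begin{quote}
\emph{if the members of $F$ do not cross, then $\sigma_F$ commutes with the
coaction.}
\end{quote}
When $F$ lists the blocks of a partition, this gives the coassociativity of
the coaction. When $F$ is the list $\widehat S$ formed by a subset $S$ and its
gaps, it gives the theorem, because on partitions of degree $n\ge1$
\[
  \Delta_0=\sum_{S}\sigma_{\widehat S},\qquad
  \Delta_\prec=\sum_{S\ni1}\sigma_{\widehat S},\qquad
  \Delta_\succ=\sum_{S\not\ni1}\sigma_{\widehat S}.
\]
The ranges of these sums do not depend on the partition to which they are
applied. Each coproduct is thus a sum of linear maps, and the compatibility
holds for each summand separately.

The most direct earlier proof that we know is the original one. It describes
$\Delta_0$ by the cuts of a nesting preorder on blocks, introduces compatible
pairs of a cut and a coarsening, puts these in bijection with the terms on
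each side of the identity, and then matches three tensor factors. Here the
preorder and the compatible pairs disappear, and what is left to check is an
identity which is needed anyway for $\bB$ to be a bialgebra. The argument
consists of Lemmas~\ref{basic} and~\ref{key} and the formal deductions of
Section~\ref{sec:comod}. To keep the note self-contained we also verify the
bialgebra and unshuffle axioms; no result is taken from the literature.

\medskip

Other treatments place such theorems in a general framework. As noted
in~\cite{EFKP}, the operadic machinery of Foissy~\cite{FoissyOp} applies.
Foissy~\cite{Foissy25} later obtained the commutative version from
contraction-extraction coproducts on species; see also~\cite{Foissy26}.
Carlier~\cite{Carlier} proved a related theorem for hereditary species.
Kock~\cite[5.6.2]{Kock} explained why the present example does not come
directly from a Baez--Dolan construction, and sketched a variant that should
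produce it.

The ingredients used below are known. Summing over a subset and its gaps is
how the coproduct of words is defined in~\cite{EFP15}. Coproducts indexed by
decompositions of a set, and the convention ``restrict, or else give zero'',
are standard for Hopf monoids in species~\cite{AM}. Lemma~\ref{key} is a
linear form of the factorization of intervals of noncrossing
partitions~\cite{Speicher,NS}, which is used in \cite[\S4.3]{EFKP} to compare
$\bB$ with the lattice. Our contribution is the observation that this one
fact yields the whole comodule-bialgebra theorem, term by term.

\section{Partitions and splittings --- notation and conventions}

\subsection{Definitions}

We work over a commutative ring $\K$, and put $[n]=\{1,\dots,n\}$ for
$n\ge0$. A partition of a linearly ordered set with $n$ points has
\emph{degree} $n$, and is identified with its copy on $[n]$. The partition of
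degree $0$ is written $\emptyset$. For $n\geq1$, $I_n$ has one block and $J_n$
has $n$ blocks. Two disjoint sets \emph{cross} if there are $a<c<b<d$ with
$a,b$ in one and $c,d$ in the other, and a partition is \emph{noncrossing} if
no two of its blocks cross. This property passes to restrictions.

From now on ``partition'' means noncrossing partition, until
Remark~\ref{general}. Let $V_n$ be the free module on the partitions of degree
$n$, and put $V=\bigoplus_{n\ge0}V_n$ and $V_+=\bigoplus_{n\ge1}V_n$. For a
partition $P$ of $X$ and a subset $Y\subseteq X$, define $P[Y]\in V$ by
\[
  P[Y]=\begin{cases}
    P_{|Y} & \text{if $Y$ is a union of blocks of $P$},\\
    0 & \text{otherwise}.
  \end{cases}
\]
This notation is extended linearly in $P$.

\subsection{Splitting maps}

\begin{defi}[Splitting map]
A \emph{decomposition} of $[n]$ is a list $F=(X_1,\dots,X_r)$ of disjoint,
possibly empty, sets with union $[n]$. It is \emph{noncrossing} if no two of
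its members cross. Its \emph{splitting map} is
\[
  \sigma_F:V_n\longrightarrow V^{\otimes r},\qquad
  \sigma_F(P)=P[X_1]\otimes\dots\otimes P[X_r].
\]
\end{defi}

\begin{lemma}\label{basic}
Let $F=(X_1,\dots,X_r)$ be a decomposition of $[n]$.
\begin{enumerate}
\item[(i)] If $F_i$ is a decomposition of $X_i$ for each $i$, and $G$ is the
concatenation of the $F_i$, then
$(\sigma_{F_1}\otimes\dots\otimes\sigma_{F_r})\circ\sigma_F=\sigma_G$.
\item[(ii)] If $F$ is noncrossing and $Q_i$ is a partition of $X_i$ for each
$i$, then $\sigma_F$ sends exactly one partition to
$Q_1\otimes\dots\otimes Q_r$, namely $Q_1\cup\dots\cup Q_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $X_i$ is a union of blocks of $P$, then $P[X_i][Y]=P[Y]$ for all
$Y\subseteq X_i$. If it is not, then neither is some member of $F_i$, and both
sides vanish on $P$.

(ii) The union is the only candidate. It is noncrossing, since a crossing in
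it would be a crossing in some $Q_i$ or between two of the $X_i$.
\end{proof}

\section{Gap insertion and its coproducts}

\subsection{The gap-insertion bialgebra}

Let $L$ be a partition of degree $k$. Placing partitions $U_0,\dots,U_k$
before, between and after its points produces a partition
$L\diamond(U_0,\dots,U_k)$. The \emph{gap-insertion bialgebra} is the tensor
algebra $\bN_0=\bigoplus_{r\ge0}V^{\otimes r}$, whose unit $\one$ is distinct
from $\emptyset$. Its coproduct and counit are the algebra maps given on
generators by
\[
  \Delta_0(P)=\sum_{P=L\diamond(U_0,\dots,U_k)}L\otimes U_0\cdots U_k,
  \qquad \varepsilon(\emptyset)=1,\qquad \varepsilon(V_+)=0 .
\]

A term of this sum is determined by the set $S=\{s_1<\dots<s_k\}\subseteq[n]$
of points of $P$ that come from $L$. Indeed, $U_i$ must occupy the \emph{gap}
$D_i=\{x\mid s_i<x<s_{i+1}\}$, where $s_0=0$ and $s_{k+1}=n+1$. A given $S$
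occurs precisely when $S,D_0,\dots,D_k$ are unions of blocks of $P$, and then
$L,U_0,\dots,U_k$ are the restrictions of $P$ to these sets. Hence, on $V_n$,
\begin{equation}\label{Delta}
  \Delta_0=\sum_{S\subseteq[n]}\sigma_{\widehat S},
  \qquad\text{where}\quad \widehat S=(S,D_0,\dots,D_k)
\end{equation}
and $V\otimes V^{\otimes(k+1)}$ is regarded as a submodule of
$\bN_0\otimes\bN_0$. The decomposition $\widehat S$ is noncrossing: the $D_i$
are intervals, and an interval crosses no set disjoint from it.

\subsection{Half-unshuffle coproducts}

Since $\Delta_0(\emptyset)=\emptyset\otimes\emptyset$, the coproduct descends
to a coproduct $\Delta$ on $\bN=\bN_0/(\emptyset-\one)$, the tensor algebra on
$V_+$. The augmentation ideal of $\bN$ is $\bN_+=V_+\otimes\bN$. On $V_n$, for
$n\ge1$, we put
\begin{equation}\label{halves}
  \Delta_\prec=\sum_{S\ni1}\sigma_{\widehat S},\qquad
  \Delta_\succ=\sum_{S\not\ni1}\sigma_{\widehat S},
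\end{equation}
the values being taken in $\bN\otimes\bN$. These maps are extended to $\bN_+$
by
\begin{equation}\label{extend}
  \Delta_\prec(Px)=\Delta_\prec(P)\Delta(x),\qquad
  \Delta_\succ(Px)=\Delta_\succ(P)\Delta(x)
  \qquad(P\in V_+,\ x\in\bN).
\end{equation}
Then $\Delta=\Delta_\prec+\Delta_\succ$ on $\bN_+$, and \eqref{extend} holds
for all $P\in\bN_+$. The images of $\Delta_\prec$ and $\Delta_\succ$ lie in
$\bN_+\otimes\bN$ and $\bN\otimes\bN_+$, respectively.

\begin{rem}
These are the maps that \cite{EFKP} describes by cuts. A set of blocks with
union $S$ is a lowerset there when no other block has a point of $S$ in its
convex hull. This says that every other block lies in a gap of $S$, that is,
$\sigma_{\widehat S}(P)\ne0$.
\end{rem}

The next proposition is known \cite{EFP16,EFKP}. It supplies the axioms of
the structures named in the theorems, and is not needed for the compatibility
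of the coproducts with the coaction.

\begin{prop}\label{axioms}
$\bN_0$ is a bialgebra, and $\bN$ is an unshuffle Hopf algebra: it is a Hopf
algebra, and on $\bN_+$ we have, besides \eqref{extend},
\begin{align*}
  (\Delta_\prec\otimes\Id)\Delta_\prec&=(\Id\otimes\Delta)\Delta_\prec,\\
  (\Delta_\succ\otimes\Id)\Delta_\prec&=(\Id\otimes\Delta_\prec)\Delta_\succ,\\
  (\Delta\otimes\Id)\Delta_\succ&=(\Id\otimes\Delta_\succ)\Delta_\succ.
\end{align*}
\end{prop}

\begin{proof}
Let $S\subseteq T\subseteq[n]$ have gaps $D_0,\dots,D_k$ and $E_0,\dots,E_l$.
The gaps of $S$ in $T$ are the $T\cap D_i$. The gaps of $T\cap D_i$ in $D_i$,
listed for $i=0,\dots,k$, are the $E_j$. So by Lemma~\ref{basic}(i), both
$(\Delta_0\otimes\Id)\Delta_0$ and $(\Id\otimes\Delta_0)\Delta_0$ send a
partition $P$ of $[n]$ to
\[
  \sum_{S\subseteq T}P[S]\otimes P[T\cap D_0]\cdots P[T\cap D_k]
  \otimes P[E_0]\cdots P[E_l].
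\]
The counit laws come from the terms $S=\emptyset$ and $S=[n]$
of~\eqref{Delta}. On $P$, the two sides of the three unshuffle identities
collect the terms with $1\in S$, with $1\in T\setminus S$, and with
$1\notin T$, respectively. Replacing $P$ by $Px$ multiplies every side by
$(\Delta\otimes\Id)\Delta(x)$. Finally, $\bN$ is connected for the total
degree, so the convolution series $\sum_{j\ge0}(\one\varepsilon-\Id)^{\star j}$
is finite on each element and is an antipode.
\end{proof}

\section{Block substitution and its coaction}

\subsection{The coaction}

Let $\bB$ be the commutative polynomial algebra on the nonempty partitions.
For partitions $P$ and $Q$ of the same set, put
\[
  P/Q=\prod_{\tau\in Q}P[\tau]\in\bB,
\]
the product being over the blocks of $Q$. This is linear in $P$, and vanishes
unless $P$ is finer than $Q$. The coaction of \cite{EFKP} is the algebra map
$\rho:\bN_0\to\bN_0\otimes\bB$ with
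\[
  \rho(P)=\sum_{Q}Q\otimes P/Q ,
\]
where $Q$ runs over all partitions of the same degree as $P$. Thus
$\rho(V_n)\subseteq V_n\otimes\bB$ and $\rho(\emptyset)=\emptyset\otimes1$, so
that $\rho$ descends to $\bN$. It descends further along the algebra
surjection $p:\bN_0\to\bB$ which sends $\emptyset$ to $1$ and fixes the other
generators. The result is the \emph{block-substitution coproduct}
$\delta:\bB\to\bB\otimes\bB$. Let $\varepsilon_\bB$ be the character of $\bB$
which is $1$ on the $I_n$ and $0$ on the other generators.

We equip $\bB$ with $\rho=\delta$, the ring $\K$ with $\rho(1)=1\otimes1$, and
tensor products with
\[
  \rho=(\Id\otimes\Id\otimes m_\bB)(\Id\otimes t\otimes\Id)(\rho\otimes\rho),
\]
where $t$ is the swap and $m_\bB$ is the product of $\bB$. A linear map $f$ is
\emph{colinear} if $\rho\circ f=(f\otimes\Id)\circ\rho$; no coassociativity is
assumed in this definition. Sums, composites and tensor products of colinear
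maps are colinear. So is the swap, because $\bB$ is commutative. By
construction the quotient maps $\bN_0\to\bN\to\bB$ are colinear, as are the
units and products of $\bN_0$ and $\bN$, and hence the products of
$\bN_0\otimes\bN_0$ and $\bN\otimes\bN$.

\subsection{Colinearity of the splitting maps}

\begin{lemma}\label{key}
For every noncrossing decomposition $F=(X_1,\dots,X_r)$ of $[n]$, the map
$\sigma_F$ is colinear.
\end{lemma}

\begin{proof}
Let $P$ be a partition of $[n]$. Both $(\sigma_F\otimes\Id)\rho(P)$ and
$\rho(\sigma_F(P))$ are combinations, with coefficients in $\bB$, of the
tensors $Q_1\otimes\dots\otimes Q_r$ with $Q_i$ a partition of $X_i$. In the
first, the coefficient of this tensor is $P/(Q_1\cup\dots\cup Q_r)$, by
Lemma~\ref{basic}(ii). In the second it is $\prod_iP[X_i]/Q_i$. By
Lemma~\ref{basic}(i), both are equal to $\prod_i\prod_{\tau\in Q_i}P[\tau]$.
\end{proof}

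\begin{cor}\label{coaction}
$(\bB,\delta,\varepsilon_\bB)$ is a bialgebra, and $\rho$ is a right coaction
of $\bB$ on $\bN_0$ and on $\bN$.
\end{cor}

\begin{proof}
Let $F$ list the blocks of a partition $R$. The map
$P\mapsto P/R=p(\sigma_F(P))$ is colinear, which means that
\begin{equation}\label{coassoc}
  \delta(P/R)=\sum_Q Q/R\otimes P/Q .
\end{equation}
Tensoring on the left with $R$ and summing over $R$ gives
$(\Id\otimes\delta)\rho(P)=(\rho\otimes\Id)\rho(P)$. The counit laws hold on
generators because $P/I_n=P$, and because $\varepsilon_\bB(P/Q)$ is $1$ for
$Q=P$ and $0$ otherwise. These identities extend multiplicatively and pass to
the quotients $\bN$ and $\bB$.
\end{proof}

\section{Comodule bialgebra and half-unshuffles}\label{sec:comod}

\subsection{The compatibility theorems}

We can now prove the two parts of the theorem of \cite{EFKP}.

\begin{theo}\label{main}
With the coaction $\rho$, the bialgebra $\bN_0$ is a comodule bialgebra over
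$\bB$: its unit, product, counit and coproduct are colinear. In particular,
\[
  (\Delta_0\otimes\Id)\circ\rho=
  (\Id\otimes\Id\otimes m_\bB)\circ(\Id\otimes t\otimes\Id)
  \circ(\rho\otimes\rho)\circ\Delta_0 .
\]
\end{theo}

\begin{proof}
The unit and product are colinear by construction. On $V_n$, the coproduct is
the sum \eqref{Delta} of maps which are colinear by Lemma~\ref{key}. The
counit is colinear on $V$, since $\rho$ preserves degrees and
$\rho(\emptyset)=\emptyset\otimes1$. Both maps are multiplicative and all
products involved are colinear, so both are colinear on $\bN_0$.
\end{proof}

\begin{theo}\label{mainhalf}
$\bN$ is an unshuffle Hopf algebra in the category of right $\bB$-comodules:
its Hopf algebra structure maps are colinear, and so are $\Delta_\prec$ and
$\Delta_\succ$.
\end{theo}

\begin{proof}
Theorem~\ref{main} passes to the quotient $\bN$. The antipode is colinear,
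being a sum of convolution powers of the colinear map $\one\varepsilon-\Id$.
The half-coproducts are colinear on $V_+$ by \eqref{halves} and
Lemma~\ref{key}, and hence on $\bN_+=V_+\otimes\bN$ by \eqref{extend}.
\end{proof}

\subsection{Examples and remarks}

\begin{ex}
Take $P=J_3$ and $S=\{1\}$, so that $\widehat S=(\{1\},\emptyset,\{2,3\})$. Of
the five terms of $\rho(J_3)$, two survive $\sigma_{\widehat S}\otimes\Id$, and
they give
\[
  I_1\otimes\emptyset{\cdot}J_2\otimes I_1^3
  \;+\;I_1\otimes\emptyset{\cdot}I_2\otimes I_1J_2 .
\]
This is $\rho$ applied to
$\sigma_{\widehat S}(J_3)=I_1\otimes\emptyset{\cdot}J_2$.

Now take $S=\{2\}$. The coarsening $Q=\{\{1,3\},\{2\}\}$ joins two blocks on
the same side of the corresponding cut of $J_3$, yet it contributes to neither
side of the identity. The compatibility of a cut with a coarsening in
\cite{EFKP} must therefore be read as also requiring joined upper blocks to
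lie in one gap. In the present proof no such condition has to be formulated:
one simply has $\sigma_{\widehat S}(Q)=0$.
\end{ex}

\begin{rem}[Ordinary and decorated partitions]\label{general}
The noncrossing condition was used only to check that restrictions, the
unions in Lemma~\ref{basic}(ii), and the decompositions $\widehat S$ satisfy
it. If the condition is dropped throughout, these checks are vacuous and the
same proofs give both theorems for ordinary set partitions. If points are
decorated by letters of an alphabet, one replaces $V_n$ by the span of the
partitions carrying a given word, and lets restrictions carry subwords. The
proofs are again unchanged.
\end{rem}

\begin{rem}
Equation \eqref{coassoc} is the coefficient of $R$ in the coassociativity
law. When the points carry distinct letters, the commutative monomial $Q/R$
remembers the block of $R$ on which each factor lives, and \eqref{coassoc}
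becomes Lemma~\ref{key} for the blocks of $R$. In this sense the compatibility
of $\Delta_0$ with $\rho$ is a sum of coefficients of the coassociativity of
$\rho$, one for each subset $S$.
\end{rem}

\end{document}
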